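\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\a{\alpha}
\def\ga{\gamma}
\def\de{\delta}
\def\De{\Delta}
\def\e{\varepsilon}
\def\1{{\bf 1}}
\def\PP{{\bf P}}
\def\EE{{\bf E}}
\def\fp{\mathfrak{p}}
\def\fw{\mathfrak{w}}
\def\CC{\mathcal{C}}
\def\HH{\mathcal{H}}
\def\dist{{\rm dist}}

\begin{document}

\begin{center}
{\bf\Large Asymptotically stable random walks of index $1<\a<2$\\[1mm] killed on an arbitrary set}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent{\it key words}: one dimensional random walk; killed transition probability; local limit theorem; stable process; entrance law; boundary Harnack inequality

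\begin{abstract}
We consider a random walk on $\Z$ attracted to a strictly stable law of index $\a\in(1,2)$ and killed on a set $A$. Uchiyama found the asymptotic form of its transition probability when $A$ is a fixed finite set and the end points lie within the natural spatial scale. With no further assumption on the walk, we prove a local limit theorem for all subsets $A$ of $\Z$ and all end points, including those next to or inside $A$. If the limit process jumps in both directions, the transition probability factors, uniformly in $A$, into two mean lifetimes and a universal continuous function of the rescaled set and end points. If it jumps in one direction only, a mixture of at most two entrance laws appears at each end. Beyond the natural scale we obtain the asymptotic form, again uniformly in $A$, under a condition on the steps that is necessary and sufficient.
\end{abstract}

\section{Introduction}

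Consider a random walk $S_n$ on $\Z$ whose steps are independent copies of a variable $X$. Write $P_x$ for its law when $S_0=x$, and put $p^n(z)=P_0[S_n=z]$, $p=p^1$. Two conditions are in force throughout.

\medskip
1) For some $1<\a<2$, some $|\ga|\le 2-\a$ and a slowly varying function $L$,
\[
1-Ee^{isX}\sim e^{\pm i\pi\ga/2}|s|^\a L(1/|s|)\qquad(s\to\pm0).
\]

2) The walk is strongly aperiodic: for each $z$, $p^n(z)>0$ for all large $n$.

\medskip\noindent
Condition 1) says that $S_n/c_n$ converges in law to a strictly stable variable for a suitable sequence $c_n$. For $A\subset\Z$ we study
\[
Q^n_A(x,y)=P_x[S_n=y,\ \sigma_A\ge n],\qquad \sigma_A=\inf\{k\ge1:S_k\in A\}.
\]

For a finite set $A$, Kesten \cite{K} proved a ratio limit theorem with $x,y$ fixed, and Belkin \cite{B} found the limit law of the walk conditioned to avoid $A$. Under 1) and 2), Uchiyama \cite{U} determined the asymptotic form of $Q^n_A(x,y)$ for a fixed finite $A$ and $|x|\vee|y|=O(c_n)$. His result covers this whole range when $|\ga|<2-\a$, and he gave upper bounds outside it. Related results are in \cite{U2,U3,V}. For a half line the corresponding theorems are due to Vatutin and Wachtel \cite{VW} and Doney \cite{D}. In each of these local theorems the killing set is fixed, and the proofs use its form: renewal at a point and induction on the number of points, or the Wiener--Hopf factorization.

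Here we remove the restriction on the set. It may be infinite and may change with $n$, and nothing is assumed about its structure. For $|\ga|<2-\a$, Theorem \ref{T1} shows that the fine structure of $A$ enters only through the mean lifetimes of the walk from $x$ and of the dual walk from $y$. The remaining factor is a continuous function of $A/c_n$, $x/c_n$ and $y/c_n$, given by the stable process. Theorem \ref{T2} treats $|\ga|=2-\a$. Theorem \ref{T3} deals with $|y-x|/c_n\to\infty$. As a special case, the main theorem of \cite{U} holds uniformly over all sets of diameter $o(c_n)$, and extends to all $x,y\in\Z$ under the condition of Theorem \ref{T3}.

The shape of our formula is suggested by the two-sided bounds of Bogdan, Grzywny and Ryznar \cite{BGR} for isotropic stable processes in fat open sets. Limits of the normalized stable kernel at the vertex of a cone were obtained in \cite{BPW,Le}. Our proof has two steps. First, an inequality of Pruitt's type \cite{P} shows that the walk, normalized by its mean lifetime, has subsequential entrance laws, whatever $A$ is. Second, we identify these laws. The second step uses the boundary Harnack inequality and the distinction between accessible and inaccessible points. These ideas are due to Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}, and were extended in \cite{BKuK,JK}. We apply them only to the limit process, so no local regularity of $p$ is needed. As in \cite{U}, we pass from integral to local statements by the time splitting of Denisov and Wachtel \cite{DW}. Theorem \ref{T3} rests on the principle of one big jump; see \cite{DDS} for the free walk and \cite{DJ} for a half line.

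\section{Statements of results}

Take an increasing sequence $c_n\ge1$ with $nc_n^{-\a}L(c_n)\to1$. Let $Y$ be the stable process with exponent $e^{i({\rm sgn}\,s)\pi\ga/2}|s|^\a$. Its law when $Y_0=\xi$ is $\PP_\xi$, its transition density is $\fp_t(\eta-\xi)$, and its L\'evy density is
\[
\nu(z)=b_\pm|z|^{-1-\a}\qquad(\pm z>0).
\]
Here $b_\mp=0$ if and only if $\ga=\pm(2-\a)$. The following consequences of 1) and 2) are classical \cite{F,GK}. We have $EX=0$ and $P[\pm X>R]=\{b_\pm/\a+o(1)\}R^{-\a}L(R)$ as $R\to\infty$. The processes $S_{\lfloor nt\rfloor}/c_n$ converge to $Y$ in the Skorokhod topology. Finally
\begin{equation}\label{llt}
\sup_{z\in\Z}|c_np^n(z)-\fp_1(z/c_n)|\to0.
\end{equation}

A hat marks an object attached to the dual walk, with steps $-X$, or to the dual of $Y$. We write $\sigma$ for $\sigma_A$, and put
\[
w_n(x)=w_n^A(x)=\frac1nE_x[\sigma\wedge n]=\frac1n\sum_{k=0}^{n-1}P_x[\sigma>k].
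\]
This is positive for every $x\in\Z$. We abbreviate $x_n=x/c_n$, $y_n=y/c_n$ and $A_n=A/c_n$.

Let $\CC$ be the space of closed subsets of $\R$, the empty set included. Convergence in $\CC$ means locally uniform convergence of the functions $\dist(\cdot,\De)\wedge1$. This space is compact and metrizable. For $\De\in\CC$ put
\[
\sigma_\De=\inf\{t\ge0:Y_t\in\De\},\qquad \fw(\xi)=\fw^\De(\xi)=\EE_\xi[\sigma_\De\wedge1].
\]
Let $\fp^\De_t(\xi,\eta)$ be the continuous transition density of $Y$ killed at $\sigma_\De$ (see Lemma \ref{Lconv}). The letters $c,C$ denote positive constants that never depend on $A$, $x$, $y$ or $n$.

\bigskip
\noindent{\bf 2.1. Case $|\ga|<2-\a$.}

\begin{Thm}\label{T1}
Let $|\ga|<2-\a$. The function
\[
\Phi(\De;\xi,\eta)=\frac{\fp_1^\De(\xi,\eta)}{\fw^\De(\xi)\,\hat\fw^\De(\eta)}\qquad(\xi,\eta\notin\De)
\]
has a unique continuous extension to $\CC\times\R^2$. The extension is bounded, and it is positive if and only if $\De\ne\R$. As $n\to\infty$,
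\begin{equation}\label{main}
\sup_{A\subset\Z}\ \sup_{x,y\in\Z}\ \left|\frac{c_nQ^n_A(x,y)}{w^A_n(x)\,\hat w^A_n(y)}-\Phi(A_n;x_n,y_n)\right|\ \longrightarrow\ 0 .
\end{equation}
\end{Thm}

For $A=\emptyset$ this is (\ref{llt}). It becomes an asymptotic equivalence as soon as $A$ has a gap of length comparable to $c_n$ within reach of the walk.

\begin{Cor}\label{C1}
Let $|\ga|<2-\a$. The function
\[
\Psi(\De;\xi,\eta)=\frac{\fp_1^\De(\xi,\eta)}{\PP_\xi[\sigma_\De>1]\,\hat\PP_\eta[\sigma_\De>1]}
\]
has a positive continuous extension to $(\CC\setminus\{\R\})\times\R^2$. For each $M>1$,
\[
Q^n_A(x,y)\sim\frac{P_x[\sigma_A>n]\,\hat P_y[\sigma_A>n]}{c_n}\,\Psi(A_n;x_n,y_n)
\]
uniformly over all $A,x,y$ such that $|y-x|\le Mc_n$ and $[x-Mc_n,x+Mc_n]$ contains an open interval of length $c_n/M$ disjoint from $A$.
\end{Cor}

\begin{rem}
(a) The gap condition holds, for suitable $M$, for all sets of diameter $O(c_n)$. It also holds for all subsets of $[0,\infty)$ when $x=O(c_n)$. For example, if $A$ is the set of squares and $x,y=o(c_n)$, the last factor tends to $\Psi([0,\infty);0,0)$, the same constant as for a half line.

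(b) The gap condition cannot simply be dropped. For $A=\Z$ we have $Q_A^n=0$ for $n\ge2$, while $\Phi(A_n;x_n,y_n)>0$.

(c) By the continuity of $\Psi$, the ratio $\fp_1^\De(\xi,\eta)/\PP_\xi[\sigma_\De>1]$ has a limit at every boundary point of every open subset of $\R$. Such limits were conjectured, for certain domains, in the introduction of \cite{BGR}.
\end{rem}

\medskip
\noindent{\bf 2.2. Case $\ga=2-\a$.}

\medskip
Now $Y$ has no negative jumps; the case $\ga=\a-2$ follows by reflection. A single function $\Phi$ is not enough here, even for $A=\{0\}$, because the conditioned walk has two possible limit laws \cite[Corollary 4]{U}. We show that two laws at each end suffice for every set.

For $0<r\le1$ let $\tau$ be the first $k$ with $|S_k-S_0|\ge rc_n$, and put
\begin{equation}\label{theta}
\theta_1=\frac{E_x[w_n(S_\tau);\,\tau<\sigma,\,S_\tau<x]}{w_n(x)},\qquad
\hat\theta_1=\frac{\hat E_y[\hat w_n(S_\tau);\,\tau<\sigma,\,S_\tau>y]}{\hat w_n(y)}.
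\end{equation}
Put also $\theta_0=1-\theta_1$ and $\hat\theta_0=1-\hat\theta_1$. These numbers lie in $[0,1]$, since $w_n$ is superharmonic for the killed walk.

\begin{Thm}\label{T2}
Let $\ga=2-\a$. There are non-negative functions $\Phi_{ij}$ on $\CC\times\R^2$, $i,j\in\{0,1\}$, determined by $Y$, such that whenever $(A_n,x_n,y_n)\to(\De,\xi,\eta)$,
\begin{equation}\label{mix}
\lim_{r\downarrow0}\limsup_{n\to\infty}\left|\frac{c_nQ^n_A(x,y)}{w^A_n(x)\,\hat w^A_n(y)}-\sum_{i,j}\theta_i\hat\theta_j\Phi_{ij}(\De;\xi,\eta)\right|=0 .
\end{equation}
The value $\Phi_{ij}(\De;\xi,\eta)$ does not depend on $i$ unless $\xi$ is the right end of a component of $\R\setminus\De$. It does not depend on $j$ unless $\eta$ is the left end of a component. If $\xi<\eta$ and $(\xi,\eta)\not\subset\De$, the ratio in {\rm(\ref{mix})} stays bounded away from zero.
\end{Thm}

The functions $\Phi_{ij}$ are given by (\ref{Phi}) below. The hypothesis does not restrict $A$: by compactness, every sequence with $|y-x|=O(c_n)$ has a convergent subsequence after translation. When the main term in (\ref{main}) or (\ref{mix}) tends to zero, these formulae give only an upper bound. In particular we do not extend Theorem 4 of \cite{U}, where the walk passes a point that $Y$ cannot pass.

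\bigskip
\noindent{\bf 2.3. Outside the principal regime.}

\medskip
For $|y-x|/c_n\to\infty$ the local behaviour of $p$ matters. Put $\bar\nu(z)=\nu(z)L(|z|)$ and consider the condition
\begin{equation}\label{LT}
\lim_{j\to\infty}\limsup_{z\to+\infty}\left|\frac{P[z\le X<z+j]}{j\,\bar\nu(z)}-1\right|=0\qquad(j,z\in\Z).
\end{equation}
It is weaker than $p(z)\sim\bar\nu(z)$.

\begin{Thm}\label{T3}
Let $\ga>\a-2$. Condition {\rm(\ref{LT})} is necessary and sufficient for
\begin{equation}\label{far}
Q^n_A(x,y)=\bar\nu(y-x)\left\{\sum_{k=0}^{n-1}P_x[\sigma>k]\,\hat P_y[\sigma>n-1-k]+o\big(nw_n(x)\hat w_n(y)\big)\right\}
\end{equation}
to hold uniformly in $A\subset\Z$ as $n\to\infty$ and $(y-x)/c_n\to+\infty$.
\end{Thm}

The sum in (\ref{far}) is at least $nw_n(x)\hat P_y[\sigma>n]$, and likewise with the two ends exchanged. So for $|\ga|<2-\a$ it dominates the error term whenever the gap condition holds at $x$ or at $y$ (see (\ref{surv})).

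\bigskip
\noindent{\bf 2.4. Finite sets of growing diameter.}

\medskip
Let $a(x)=\sum_{k\ge0}[p^k(0)-p^k(-x)]$ and $a^\dagger(x)=a(x)+\1(x=0)$. For a finite non-empty set $A$ and $z_0\in A$ put
\begin{equation}\label{uA}
u_A(x)=a^\dagger(x-z_0)-E_x[a(S_\sigma-z_0)].
\end{equation}
This function does not depend on $z_0$, and $u_A(x)=\sum_{z\notin A}p(z-x)u_A(z)$ for all $x$ \cite[Sections 2.4 and 7]{U}. Note that $u_{\{0\}}=a^\dagger$. Recall also that $P_0[\sigma_{\{0\}}>n]\sim\kappa c_n/n$ for a constant $\kappa>0$ \cite{B,U}.

\begin{Cor}\label{C2}
Let $|\ga|<2-\a$, $M>1$ and $r_n=o(c_n)$. Uniformly for non-empty $A\subset[-r_n,r_n]$ and $|y-x|\le Mc_n$,
\begin{equation}\label{small}
Q^n_A(x,y)\sim\frac{u_A(x)\,u_{-A}(-y)}{a^\dagger(x)\,a^\dagger(-y)}\,Q^n_{\{0\}}(x,y).
\end{equation}
If {\rm(\ref{LT})} holds for $X$ and for $-X$, then {\rm(\ref{small})} is uniform over all $x,y\in\Z$. In that case $Q^n_A(x,y)\sim\a\kappa\,c_nu_A(x)\bar\nu(y)$ as $x_n\to0$ and $|y_n|\to\infty$.
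\end{Cor}

Thus the four formulae of \cite[Theorem 2]{U}, with $u_A$ and $u_{-A}$ in place of $a^\dagger$, hold uniformly over all such sets. For instance $Q^n_A(x,y)\sim u_A(x)u_{-A}(-y)P_0[\sigma_{\{0\}}=n]$ when $x_n,y_n\to0$.

Section 3 contains preliminary lemmas. In Section 4 we identify the entrance laws, and in Section 5 we deduce Theorems \ref{T1} and \ref{T2} and Corollary \ref{C1}. Theorem \ref{T3} is proved in Section 6 and Corollary \ref{C2} in Section 7. Section 8 proves a lemma on the stable process that is used in Section 4.

\section{Preliminary lemmas}

Let $q^k(x,u)=P_x[S_k=u,\sigma>k]$. This is the $k$-th power of the matrix $q(x,u)=p(u-x)\1(u\notin A)$. For $k,l\ge0$ with $k+l<n$, time reversal gives
\begin{equation}\label{dec}
Q^n_A(x,y)=\sum_{u,v}q^k(x,u)\,Q_A^{n-k-l}(u,v)\,\hat q^{\,l}(y,v).
\end{equation}
Markov's inequality gives
\begin{equation}\label{markov}
P_x[\sigma>k]\le(n/k)\,w_n(x)\qquad(1\le k\le n).
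\end{equation}
Put $\beta(R)=P[|X|>R]$ and $\tau_R=\inf\{k:|S_k-S_0|\ge R\}$. For fixed $r>0$, $n\beta(rc_n)$ tends to a positive multiple of $r^{-\a}$. By Potter's bounds,
\begin{equation}\label{potter}
n\beta(Kc_n)\le CK^{-(1+\a)/2}\qquad(K\ge1).
\end{equation}

\begin{lem}\label{Lpruitt}
For every stopping time $T$ and $R>0$,
\begin{equation}\label{pruitt}
P_x[\tau_R\le T]\le C\beta(R)E_x[T\wedge\tau_R].
\end{equation}
Consequently
\begin{align}
P_x[\tau_R\le\sigma\wedge n]&\le Cn\beta(R)\,w_n(x),\label{tail}\\
c_nQ^n_A(x,y)&\le Cw_n(x)\hat w_n(y)\{1\wedge n\beta(|y-x|)\}\qquad(n\ge4).\label{upper}
\end{align}
\end{lem}

\begin{proof}
For $R<1$, (\ref{pruitt}) is trivial. Take a smooth $0\le\chi\le1$ equal to $0$ on $[-\frac12,\frac12]$ and to $1$ outside $(-1,1)$. By $EX=0$ and Karamata's theorem, for $R\ge1$ and all $u$,
\[
|E\chi(u+X/R)-\chi(u)|\le CE\big[(X/R)^2\wedge|X/R|\big]\le C\beta(R).
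\]
Optional stopping for $\chi((S_k-x)/R)$ gives (\ref{pruitt}), and (\ref{tail}) follows.

Let $m=\lfloor n/4\rfloor$. By (\ref{dec}),
\begin{equation}\label{four}
Q_A^n(x,y)\le\sum_{u,u',v}q^m(x,u)\,p^m(u'-u)\,p^{n-3m}(v-u')\,\hat q^m(y,v).
\end{equation}
Bound one of the middle factors by $C/c_n$, sum the other, and use (\ref{markov}) at both ends. This gives the bound $Cw_n(x)\hat w_n(y)/c_n$. In each term one of the four displacements is at least $|y-x|/4$ in absolute value. Apply (\ref{tail}) to that block, with $A=\emptyset$ if it is a middle block, and take the bound $C/c_n$ from a different middle block. This gains the factor $n\beta(|y-x|)$.
\end{proof}

\begin{lem}\label{Lhit}
If $z/c_n\to\zeta$ and $t>0$, then $\limsup P_z[\sigma_{\{0\}}>tn]\le C|\zeta|^{\a-1}t^{1/\a-1}$.
\end{lem}

\begin{proof}
Decomposing at the first visit to $0$ gives
\[
P_z[\sigma_{\{0\}}\le tn]\ge\sum_{1\le k\le tn}p^k(-z)\Big/\sum_{0\le k\le tn}p^k(0).
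\]
By (\ref{llt}) and $\a>1$, the right side tends to $\int_0^t\fp_s(-\zeta)ds/\int_0^t\fp_s(0)ds$. The denominator is a positive multiple of $t^{1-1/\a}$. Moreover $|\fp_s(0)-\fp_s(-\zeta)|\le Cs^{-1/\a}(1\wedge|\zeta|s^{-1/\a})$, and the integral of this bound over $s>0$ is $C|\zeta|^{\a-1}$.
\end{proof}

By a {\it convergent sequence} we mean a sequence of data $(n,A,x,y)$ with $n\to\infty$, possibly along a subsequence, and $(A_n,x_n,y_n)\to(\De,\xi,\eta)$. Every triple is the limit of such a sequence defined for all $n$. A diagonal argument therefore gives the following principle.

\medskip
(C) {\it Suppose a function of the data converges along every convergent sequence, and its limit depends only on $(\De,\xi,\eta)$. Then the limit is continuous on $\CC\times\R^2$, and the convergence is uniform on compact sets.}

\medskip
Write $D=\R\setminus\De$ and $K_t\phi(\xi)=\EE_\xi[\phi(Y_t);\sigma_\De>t]$ for $t>0$. For a function $\phi$ on $\R$ put $\phi_n=\phi(\cdot/c_n)$.

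\begin{lem}\label{Lconv}
Let $k/n\to t>0$ and let $\phi$ be bounded and continuous. Along a convergent sequence,
\[
q^k\phi_n(x)\to K_t\phi(\xi),\qquad c_nQ^k_A(x,y)\to\fp_t^\De(\xi,\eta).
\]
Both limits are continuous functions of $(\De,\xi,\eta)$ and vanish for $\xi\in\De$. The second also vanishes for $\eta\in\De$, and it is a density of the kernel $K_t$.
\end{lem}

\begin{proof}
Realize the rescaled walks and $Y$ on one space so that they converge a.s.\ in the Skorokhod topology. We claim that $\sigma/n\to\sigma_\De$ in probability, in $[0,\infty]$.

If $s$ is a finite limit point of $\sigma/n$, then $Y_s$ or $Y_{s-}$ lies in $\De$. The entrance times of $Y$ into the $1/j$-neighbourhoods of $\De$ increase a.s.\ to $\sigma_\De$, by quasi-left-continuity. Hence $\liminf\sigma/n\ge\sigma_\De$ a.s.

Conversely, let $\sigma^\de$ be the first $j\ge0$ with $\dist(S_j,A)\le\de c_n$. Since $Y_{\sigma_\De}\in\De$ when $\sigma_\De<\infty$, we have $\limsup\sigma^\de/n\le\sigma_\De$ a.s. By Lemma \ref{Lhit} and the strong Markov property,
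\[
\limsup P_x[\sigma>\sigma^\de+\e n]\le C\de^{\a-1}\e^{1/\a-1}.
\]
Letting $\de\downarrow0$ proves the claim.

For $0<s<t$ we have $\PP_\xi[\sigma_\De=t]\le\|\fp_s\|_\infty\int\PP_v[\sigma_\De=t-s]dv$. The integral vanishes for all but countably many $s$. So $\sigma_\De$ has no atom at $t$, and the first assertion follows.

If $\eta\in\De$, then $c_nQ_A^k(x,y)\le C\hat P_y[\sigma>\lfloor k/2\rfloor]\to0$, and likewise if $\xi\in\De$. Let $\eta\notin\De$ and $l=\lfloor\de n\rfloor$ with $\de<t/2$. Since $\sum_uQ^l_A(u,y)=\hat P_y[\sigma\ge l]$,
\[
0\le\sum_uq^{k-l}(x,u)p^l(y-u)-Q^k_A(x,y)\le Cc_n^{-1}\hat P_y[\sigma<l].
\]
By (\ref{llt}) and the first assertion, $c_n$ times the sum tends to $K_{t-\de}[\fp_\de(\eta-\cdot)](\xi)$. Also $\hat P_y[\sigma<l]\to\hat\PP_\eta[\sigma_\De\le\de]$, which tends to $0$ with $\de$. Hence $c_nQ^k_A(x,y)$ has a limit that depends only on $(t,\De,\xi,\eta)$. Continuity follows from (C). Summing against $\phi_n(y)$ with $\phi\in C_c(D)$ shows that the limit is a density of $K_t$.
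\end{proof}

Lemmas \ref{Lhit} and \ref{Lconv} also give
\begin{equation}\label{hitY}
\PP_v[\sigma_{\{0\}}>t]\le C|v|^{\a-1}t^{1/\a-1}.
\end{equation}

\section{Entrance laws}

In this section $b_+>0$; the remaining case follows by reflection. We fix a convergent sequence and translate it so that $x=0$ and $\xi=0$. Put
\[
F=\R\quad\mbox{if }b_->0,\qquad F=[0,\infty)\quad\mbox{if }b_-=0,\qquad N_r(f)=\int_{|v|>r}f(v)\nu(v)dv .
\]
Call the origin {\it exceptional} if $b_-=0$ and $0$ is the right end of a component of $D$. We shall use that, for $|u|\le r$,
\begin{equation}\label{nucomp}
\nu(v-u)\ge c\,\nu(v)\quad(|v|>r),\qquad \nu(v-u)\le C\nu(v)\quad(|v|\ge2r).
\end{equation}

Let $\HH$ be the class of functions $h$, each given together with a function $g$, of the form
\[
h=\int_{t_1}^{t_2}K_t\phi\,dt,\qquad g=K_{t_1}\phi-K_{t_2}\phi .
\]
Here $0\le t_1<t_2$, the function $\phi\ge0$ is bounded and continuous, and $K_0\phi=\phi$. Both $h$ and $g$ are bounded and continuous, and $h$ is at most a constant times $\fw$. The function $\fw$ belongs to $\HH$. Its companion is $g_\fw=1-K_11\ge0$, which equals $1$ on $\De$.

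The next lemma concerns $Y$ alone and is proved in Section 8.

\begin{lem}\label{Lbd}
Let $0\in\De$ and $h\in\HH$.

{\rm(i)} If $N_0(\fw)<\infty$, then $\fw(v)=o(|v|^\a)$ as $v\to0$ in $F$.

{\rm(ii)} If $N_0(\fw)=\infty$, then $h(v)/\fw(v)$ has a limit as $v\to0$ in $F\cap D$.

{\rm(iii)} If the origin is exceptional, then $h(v)/\fw(v)$ has a limit as $v\uparrow0$.
\end{lem}

Define
\begin{equation}\label{ell}
\ell^0(h)=\begin{cases}
h(0)/\fw(0)&\mbox{if }0\notin\De,\\[1mm]
\{g(0)+N_0(h)\}/\{1+N_0(\fw)\}&\mbox{if }0\in\De,\ N_0(\fw)<\infty,\\[1mm]
\lim_{v\to0,\,v\in F\cap D}h(v)/\fw(v)&\mbox{if }0\in\De,\ N_0(\fw)=\infty.
\end{cases}
\end{equation}
Let $\ell^1(h)$ be the limit in (iii) if the origin is exceptional, and put $\ell^1=\ell^0$ otherwise.

Take integers $k_1,k_2$ with $k_i/n\to t_i$, and $k_1=0$ if $t_1=0$. The discrete counterparts of $h$ and $g$ are
\[
h_n=\frac1n\sum_{k_1\le k<k_2}q^k\phi_n,\qquad g_n=q^{k_1}\phi_n-q^{k_2}\phi_n .
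\]
They satisfy $h_n-qh_n=g_n/n$. For $h=\fw$ we take $h_n=w_n$. By Lemma \ref{Lconv}, as functions of $z/c_n$, the functions $h_n$ and $h_n\1_{A^c}$ converge to $h$, and $g_n$ converges to $g$. The convergence is bounded and locally uniform.

\begin{lem}\label{Lell}
For $h\in\HH$, with $\theta_0,\theta_1$ as in {\rm(\ref{theta})},
\[
\lim_{r\downarrow0}\limsup_{n\to\infty}\left|\frac{h_n(0)}{w_n(0)}-\theta_0\ell^0(h)-\theta_1\ell^1(h)\right|=0 .
\]
\end{lem}

\begin{proof}
This is clear if $0\notin\De$. Let $0\in\De$, fix $0<r\le1$ and put $\tau=\tau_{rc_n}$. Define the measures
\[
\omega_n(B)=\frac1{nw_n(0)}E_0\sum_{k<\tau\wedge\sigma}\1(S_k/c_n\in B),\qquad
\pi_n(B)=\frac{P_0[S_\tau/c_n\in B,\ \tau\le\sigma]}{w_n(0)} .
\]
Optional stopping gives
\begin{equation}\label{id}
h_n(0)/w_n(0)=\pi_n(h_n\1_{A^c})+\omega_n(g_n).
\end{equation}

Write $|\omega|$ for the total mass of a measure $\omega$. A step larger than $2c_n$ in absolute value forces an exit. Hence, by (\ref{markov}),
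\[
E_0[\tau\wedge\sigma]\le E_0[\sigma\wedge n]+P_0[\sigma>n]/\beta(2c_n)\le Cnw_n(0),
\]
so $|\omega_n|\le C$. By (\ref{pruitt}), $|\pi_n|\le Cn\beta(rc_n)|\omega_n|$. Decomposing at the last step,
\[
\pi_n(B)=\int\omega_n(du)\,nP[u+X/c_n\in B]\qquad\mbox{for }B\subset\{|v|\ge r\}.
\]
So both families are tight. Let $\omega$ and $\pi$ be weak limits along a common subsequence. They are carried by $[-r,r]$ and $\{|v|\ge r\}$ respectively, and
\begin{equation}\label{pi}
|\omega|\le C,\qquad|\pi|\le Cr^{-\a}|\omega|,\qquad \pi(dv)=\Big(\int\omega(du)\nu(v-u)\Big)dv\ \ \mbox{on }\{|v|>r\}.
\end{equation}
Along this subsequence (\ref{id}) gives
\begin{equation}\label{id2}
h_n(0)/w_n(0)\to\pi(h)+\omega(g),\qquad 1=\pi(\fw)+\omega(g_\fw).
\end{equation}

Put $I(h)=\pi(h\1_F)+\omega(g)$. Below, $o(1)$ denotes a term that tends to $0$ as $r\downarrow0$, uniformly over all choices of $\omega$ and $\pi$. We claim that
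\begin{equation}\label{claim}
I(h)=\ell^0(h)I(\fw)+o(1).
\end{equation}

Suppose $N_0(\fw)<\infty$. By Lemma \ref{Lbd}(i) and the second bound in (\ref{pi}), the part of $\pi(h\1_F)$ that comes from $|v|\le2r$ is $o(1)$. By (\ref{nucomp}) and dominated convergence,
\[
\int_{|v|>2r}h(v)\nu(v-u)dv\to N_0(h)\qquad\mbox{as }r\downarrow0,\ \mbox{uniformly for }|u|\le r.
\]
Since $g$ is continuous, $I(h)=|\omega|\{N_0(h)+g(0)\}+o(1)$. The same holds for $\fw$, and (\ref{claim}) follows.

Suppose $N_0(\fw)=\infty$. Then $1\ge\pi(\fw)\ge c|\omega|N_r(\fw)$, so $|\omega|=o(1)$. For $\de\ge2r$, (\ref{pi}) gives $\pi(|v|>\de)\le C\de^{-\a}|\omega|$. Using $\pi(\fw)\le1$ we obtain
\[
|I(h)-\ell^0(h)I(\fw)|\le\sup_{v\in F\cap D,\ |v|\le\de}\left|\frac{h(v)}{\fw(v)}-\ell^0(h)\right|+o(1)
\]
for each fixed $\de$. Now (\ref{claim}) follows from Lemma \ref{Lbd}(ii).

If $b_->0$, then $F=\R$ and $I(\fw)=1$, and the lemma follows from (\ref{id2}) and (\ref{claim}).

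Let $b_-=0$. By (\ref{pi}) the restriction of $\pi$ to $(-\infty,0)$ is carried by the point $-r$. Along the subsequence, $\theta_1\to\bar\theta:=\pi(\{-r\})\fw(-r)$, and $I(\fw)=1-\bar\theta$. Hence
\[
\lim h_n(0)/w_n(0)=(1-\bar\theta)\ell^0(h)+\pi(\{-r\})h(-r)+o(1).
\]
If the origin is exceptional, the second term is $\bar\theta\ell^1(h)+o(1)$ by Lemma \ref{Lbd}(iii). If it is not, there are arbitrarily small $r$ with $-r\in\De$. For these $r$ both $\bar\theta$ and $h(-r)$ vanish, so $h_n(0)/w_n(0)\to\ell^0(h)$.
\end{proof}

Let $1\le k\le n$ and $k/n\to t>0$, and put
\[
\mu_n(B)=P_x[S_k/c_n\in B,\ \sigma>k]/w_n(x).
\]
By (\ref{markov}) and (\ref{tail}) these measures have bounded mass and are tight.

\begin{Prop}\label{Pent}
There are finite measures $m_t^0,m_t^1$ on $D$, determined by $Y$, $t$, $\De$ and $\xi$, such that
\[
\lim_{r\downarrow0}\limsup_{n\to\infty}\big|\mu_n(\phi)-\theta_0m^0_t(\phi)-\theta_1m_t^1(\phi)\big|=0
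\]
for every bounded continuous $\phi$ that vanishes on $\De$. The two measures coincide unless $\xi$ is exceptional.
\end{Prop}

\begin{proof}
By tightness and uniform approximation it is enough to treat $0\le\phi\in C_c(D)$. Let $\e$ be small compared with the distance from the support of $\phi$ to $\De$, and let $n$ be large. On $\{\tau_{\e c_n}>j\}$, the variable $\phi_n(S_j)\1(\sigma>j)$ differs from $\phi_n(S_0)$ by at most the modulus of continuity of $\phi$ at $\e$. So (\ref{pruitt}) gives
\begin{equation}\label{strong}
\lim_{\de\downarrow0}\limsup_{n\to\infty}\max_{j\le\de n}\|q^j\phi_n-\phi_n\|_\infty=0 .
\end{equation}
In the same way $\rho(\de):=\sup_{s\le\de}\|K_s\phi-\phi\|_\infty\to0$ as $\de\downarrow0$.

The function $h^\de=\de^{-1}\int_t^{t+\de}K_s\phi\,ds$ belongs to $\HH$, its companion vanishes on $\De$, and
\[
|h^\de-K_t\phi|\le\rho(\de)K_t1\le\rho(\de)\fw/t .
\]
Therefore the formulae that define $\ell^i$, with $g(0)$ replaced by $0$, make sense for $K_t\phi$, and $\ell^i(h^\de)\to\ell^i(K_t\phi)$. The map $\phi\mapsto\ell^i(K_t\phi)$ is positive and linear, with norm at most $1/t$. It defines the measure $m_t^i$.

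Form $h_n^\de$ with $k_1=k$ and $k_2=k+\lceil\de n\rceil$. By (\ref{strong}) and (\ref{markov}), the difference $h_n^\de(0)/w_n(0)-\mu_n(\phi)$ tends to zero as $n\to\infty$ and then $\de\downarrow0$. Apply Lemma \ref{Lell} to $h^\de$.
\end{proof}

\begin{lem}\label{Lpos}
If $J\subset D$ is an open interval on which $\nu(\cdot-\xi)>0$, then $\liminf\mu_n(J)>0$.
\end{lem}

\begin{proof}
We may suppose that $J=(z-3r,z+3r)$, $\bar J\subset D$, $|z|>4r$ and $r\le1$. Put $\tau=\tau_{rc_n}$. From any point of $(-rc_n,rc_n)$ the walk jumps into $c_n(z-r,z+r)$ with probability at least $c/n$. It then stays within $rc_n$ of its landing point for $n$ steps with probability at least $c$. This is because $Y$ has positive small ball probabilities \cite[Section VIII.2]{Bt}. Summing over the time of the jump gives
\[
\mu_n(J)\ge c\,E_0[\sigma\wedge\tau\wedge k]/\{nw_n(0)\}.
\]
On the other hand, by (\ref{pruitt}),
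\[
kw_n(0)\le E_0[\sigma\wedge k]\le E_0[\sigma\wedge\tau\wedge k]+kP_0[\tau\le\sigma\wedge k]\le C_rE_0[\sigma\wedge\tau\wedge k].\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

Take a convergent sequence and let $k=\lfloor n/3\rfloor$. By (\ref{dec}),
\begin{equation}\label{three}
\frac{c_nQ_A^n(x,y)}{w_n(x)\hat w_n(y)}=\iint\mu_n(du)\;c_nQ_A^{n-2k}(c_nu,c_nv)\;\hat\mu_n(dv).
\end{equation}
The integrand is bounded. By Lemma \ref{Lconv} it converges locally uniformly to $\fp^\De_{1/3}(u,v)$. By tightness we may replace it by $\fp^\De_{1/3}$, cut off outside a large square. The resulting function lies in $C_0(D\times D)$, so it is a uniform limit of finite sums of products of functions in $C_c(D)$. Now apply Proposition \ref{Pent} to the walk at $x$ and to the dual walk at $y$. When $\ga=2-\a$, the dual walk is reflected first. We obtain (\ref{mix}) with
\begin{equation}\label{Phi}
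\Phi_{ij}(\De;\xi,\eta)=\iint m^i_{1/3}(du)\,\fp^\De_{1/3}(u,v)\,\hat m^j_{1/3}(dv).
\end{equation}
The assertions on the dependence on $i$ and $j$ follow from Proposition \ref{Pent}.

Next let $J_0\subset D$ be an open interval on which both $\nu(\cdot-\xi)$ and $\nu(\eta-\cdot)$ are positive. For $|\ga|<2-\a$ such an interval exists whenever $\De\ne\R$. For $\ga=2-\a$ it exists when $D$ meets $(\xi,\eta)$. The process $Y$ stays in $J_0$ up to time $1/3$ with positive probability. So the continuous function $\fp^\De_{1/3}$ is bounded below by a positive constant on a product of two bounded subintervals of $J_0$. By Lemma \ref{Lpos}, (\ref{three}) stays bounded away from zero. This proves Theorem \ref{T2}.

Now let $|\ga|<2-\a$. The four functions (\ref{Phi}) coincide; call their common value $\Phi$. Then (\ref{three}) converges to $\Phi(\De;\xi,\eta)$ along every convergent sequence. By (C), $\Phi$ is continuous and the convergence is uniform on compact sets. By Lemma \ref{Lconv}, $\Phi$ equals the ratio in Theorem \ref{T1} when $\xi,\eta\notin\De$. Such triples are dense, so the extension is unique and invariant under translations. We have shown that $\Phi>0$ for $\De\ne\R$, and (\ref{Phi}) vanishes for $\De=\R$.

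To prove (\ref{main}), translate so that $x=0$. Since $\CC$ is compact, the convergence is uniform over all $A$ and $|y_n|\le K$, for each $K$. Passing to the limit in (\ref{upper}) gives $\Phi\le C(1\wedge|\eta-\xi|^{-\a})$. So for $|y_n|>K$ both terms in (\ref{main}) are at most $C/K$, by (\ref{upper}) and (\ref{potter}). This proves Theorem \ref{T1}.\qed

\medskip
\noindent{\it Proof of Corollary \ref{C1}.} Write $m_t$ for $m_t^0=m_t^1$ and take $k=\lfloor n/2\rfloor$. Along a convergent sequence, Lemma \ref{Lconv} and Proposition \ref{Pent} give
\begin{equation}\label{surv}
P_x[\sigma>n]/w_n(x)=\mu_n(q^{n-k}1)\ \longrightarrow\ \Theta(\De;\xi):=m_{1/2}(K_{1/2}1).
\end{equation}
The function $\Theta$ is continuous by (C), and positive for $\De\ne\R$ by Lemma \ref{Lpos}. For $\xi\notin\De$ it equals $\PP_\xi[\sigma_\De>1]/\fw(\xi)$. So $\Psi=\Phi/(\Theta\hat\Theta)$ is the required extension. After translation to $x=0$, the admissible triples lie in a compact subset of $(\CC\setminus\{\R\})\times\R^2$. There $\Phi$, $\Theta$ and $\hat\Theta$ are bounded below, and the corollary follows from (\ref{main}) and (\ref{surv}).\qed

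\section{Proof of Theorem \ref{T3}}

Put $R=y-x$, and write $w$ and $\hat w$ for $w_n(x)$ and $\hat w_n(y)$. Call a step {\it big} if it exceeds $R/20$. Put $p^*(z)=p(z)\1(z>R/20)$ and
\[
\Sigma=\sum_{k=0}^{n-1}\sum_{u,v}q^k(x,u)\,p^*(v-u)\,\hat q^{\,n-1-k}(y,v).
\]

\begin{lem}\label{Ljump}
Suppose $p(z)=O(\bar\nu(z))$ as $z\to+\infty$. Then for $n\ge4$ and $R\ge c_n$,
\[
|Q_A^n(x,y)-\Sigma|\le C(c_n/R)^{(\a-1)/2}\,n\bar\nu(R)\,w\hat w .
\]
\end{lem}

\begin{proof}
The sum $\Sigma$ is the expected number of big steps on the event $\{S_n=y,\sigma\ge n\}$. So it suffices to bound the contribution to $\Sigma$ of paths with at least two big steps, and the contribution to $Q^n_A(x,y)$ of paths with none.

In the first case, the piece of the path before the marked step, or the reversed piece after it, reaches distance $R/40$ from its starting point. We have $\sup p^*\le C\bar\nu(R)$ and $\sum_{k<n}P_x[\sigma>k]=nw$, and likewise for the dual walk. By (\ref{tail}) this contribution is at most $C\bar\nu(R)\,n\beta(R)\,nw\hat w$.

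In the second case use the four blocks of (\ref{four}). One of them has increment at least $R/4$. Suppose it is the first. When the walk first reaches $[x+R/20,\infty)$ it lies below $x+R/10$, so it must rise by more than $R/20$ once more. By the strong Markov property and (\ref{tail}), this block contributes at most $Cw\{n\beta(R)\}^2$. The last block is treated by duality, and a middle block by taking $A=\emptyset$. As in Lemma \ref{Lpruitt}, the total is at most $Cw\hat w\{n\beta(R)\}^2/c_n$.

Since $b_+>0$, we have $\beta(R)\le CR\bar\nu(R)$. The lemma now follows from (\ref{potter}).
\end{proof}

\noindent{\it Sufficiency.} Condition (\ref{LT}) implies the hypothesis of Lemma \ref{Ljump}, so we only have to evaluate $\Sigma$. We first show that, with $l=\lfloor n/4\rfloor$,
\[
d_n:=\sup_{A,z}\sum_u|q^l(z,u+1)-q^l(z,u)|\to0 .
\]
We may take $z=0$ and pass to a subsequence with $A_n\to\De$. By Lemma \ref{Lconv}, $c_nq^l(0,u)$ converges, as a function of $u/c_n$, locally uniformly to the continuous function $\fp^\De_{1/4}(0,\cdot)$. Together with the tightness of $S_l/c_n$ this gives $d_n\to0$. Since $q^k=q^{k-l}q^l$, (\ref{markov}) yields
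\begin{equation}\label{shift}
\sum_u|q^k(x,u+1)-q^k(x,u)|\le Cd_nw\qquad\mbox{for }(n-1)/2\le k<n .
\end{equation}

Consider the terms of $\Sigma$ with $k\ge(n-1)/2$; the others are treated by duality. Fix $0<\e<1/4$ and an integer $j\ge1$. By (\ref{shift}), replacing $p^*(v-u)$ by $j^{-1}\sum_{0\le i<j}p^*(v-u+i)$ changes their sum by $O(jd_n\bar\nu(R)nw\hat w)$. By (\ref{tail}), the terms with $|u-x|>\e R$ or $|v-y|>\e R$ contribute $O(n\beta(\e R)\bar\nu(R)nw\hat w)$. Both errors are $o(\bar\nu(R)nw\hat w)$.

In the remaining terms, (\ref{LT}) shows that the average over $i$, divided by $\bar\nu(R)$, is as close to $1$ as we wish. For this we take $j$ large, $\e$ small and then $R$ large. By (\ref{tail}) again, the restrictions on $u$ and $v$ may then be removed. Finally $P_x[\sigma>k]\le Cw$ for these $k$, so the main term is $O(\bar\nu(R)nw\hat w)$ and the relative error just made is harmless. This proves (\ref{far}).

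\medskip
\noindent{\it Necessity.} For $A=\emptyset$, (\ref{far}) says that $p^n(z)\sim n\bar\nu(z)$ as $n\to\infty$ and $z/c_n\to\infty$. Since $p(z)p^{n-1}(0)\le p^n(z)$, one large value of $n$ shows that $p(z)=O(\bar\nu(z))$.

Given $\e>0$, fix $n\ge4$ such that $|p^n(z)/(n\bar\nu(z))-1|\le\e$ for all large $z$. Then fix $K$ with $P_0[|S_{n-1}|>K]\le\e$. Lemma \ref{Ljump}, with this fixed $n$, gives for all large $z$
\[
\sum_{|u|\le K}p^{n-1}(u)p(z-u)=\bar\nu(z)\{1+O(\e)\},
\]
where the implied constant does not depend on $\e$. Sum over $j$ consecutive values of $z$. Shifting the window by $|u|\le K$ changes its probability by $O(K\bar\nu(z))$. Hence the upper limit in (\ref{LT}) is $O(\e)+O(K/j)$. Let $j\to\infty$ and then $\e\downarrow0$.\qed

\section{Proof of Corollary \ref{C2}}

By \cite[Lemma 3.1]{U} there are constants $\kappa_\pm>0$ with $a(z)\sim\kappa_\pm|z|^{\a-1}/L(|z|)$ as $z\to\pm\infty$. In particular $\max_{|z|\le2r_n}a(z)=o(n/c_n)$. Put $\mathfrak a(\zeta)=\kappa_\pm|\zeta|^{\a-1}$ for $\pm\zeta\ge0$. From (\ref{uA}) we obtain, uniformly in $A\subset[-r_n,r_n]$,
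\begin{equation}\label{ulim}
\frac{c_n}nu_A(z)\to\mathfrak a(\zeta)\quad\mbox{if }z/c_n\to\zeta,\qquad \frac{c_n}n|u_A(z)|\le C(1+|z|/c_n).
\end{equation}
We show that, uniformly in $A$ and $x\in\Z$,
\begin{equation}\label{wratio}
w_n^A(x)/w_n^{\{0\}}(x)\sim u_A(x)/a^\dagger(x).
\end{equation}
It suffices to consider sequences with $x_n\to\xi\in[-\infty,\infty]$. Note that $A_n\to\{0\}$. If $\xi\ne0$, both sides tend to $1$, by Lemma \ref{Lconv} and (\ref{uA}).

Let $\xi=0$ and take $k=n$ in the definition of $\mu_n$. By (\ref{tail}) and (\ref{potter}), $|v|$ is uniformly integrable with respect to $\mu_n$. Since $u_A=q^nu_A$, Proposition \ref{Pent} and (\ref{ulim}) give
\[
\frac{c_nu_A(x)}{nw^A_n(x)}=\int\frac{c_n}nu_A(c_nv)\,\mu_n(dv)\ \longrightarrow\ m_1(\mathfrak a)\in(0,\infty).
\]
Here $m_1$ is the entrance law for $\De=\{0\}$ and $\xi=0$, so the limit does not depend on the sequence. Comparing with the case $A=\{0\}$ proves (\ref{wratio}). Comparing with $A=\{0\}$ and $x=0$ gives
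\begin{equation}\label{w0}
nw^A_n(x)\sim u_A(x)\sum_{k<n}P_0[\sigma_{\{0\}}>k]\sim\a\kappa\,c_nu_A(x)\qquad(x_n\to0).
\end{equation}
For the dual walk the same statements hold with $u_{-A}(-y)$ and $a^\dagger(-y)$.

Let $|y-x|\le Mc_n$. Along a subsequence, $(A-x)/c_n$ and $\{-x_n\}$ have a common limit, which is a point or the empty set. So Theorem \ref{T1} gives
\begin{equation}\label{Qratio}
\frac{Q^n_A(x,y)}{Q^n_{\{0\}}(x,y)}\sim\frac{w_n^A(x)\hat w_n^A(y)}{w_n^{\{0\}}(x)\hat w_n^{\{0\}}(y)},
\end{equation}
and (\ref{small}) follows from (\ref{wratio}).

If $|y-x|/c_n\to\infty$, then $|x_n|\vee|y_n|\to\infty$. Hence $P_x[\sigma>n]\vee\hat P_y[\sigma>n]\to1$. Under (\ref{LT}) for $\pm X$, Theorem \ref{T3} and its reflection therefore give
\[
Q_A^n(x,y)\sim nw^A_n(x)\hat w^A_n(y)\bar\nu(y-x).
\]
So (\ref{Qratio}) holds in this range too, and the last assertion follows from (\ref{w0}).\qed

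\section{Boundary behaviour of the killed stable process}

We prove Lemma \ref{Lbd}. For $b_->0$, parts (i) and (ii) are close to results of \cite{BKK,JK}, and we follow the method of those papers. The proof is included because our functions are not harmonic and $Y$ may be one-sided.

Let $\tau(r)$ be the exit time of $Y$ from $(-r,r)$. For bounded $f$ that vanishes on $\De$ put
\[
T_r=\tau(r)\wedge\sigma_\De,\quad s_r(v)=\EE_vT_r,\quad H_rf(v)=\EE_vf(Y_{T_r}),\quad\|f\|_r=\sup_{F\cap[-r,r]}|f| .
\]
Since $0\in\De$, the process started in $F$ stays in $F$ up to and including time $\sigma_\De$. For $h\in\HH$ we have $h-K_th=\int_0^tK_sg\,ds$. Hence, for a stopping time $T\le\sigma_\De$ of finite mean,
\begin{equation}\label{dynkin}
h(v)=\EE_vh(Y_T)+\EE_v\int_0^Tg(Y_t)dt .
\end{equation}
If $|v|<r$ and $f\ge0$ vanishes on $[-r,r]$, the compensation formula gives
\begin{equation}\label{IW}
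\EE_vf(Y_{T_r})=\EE_v\int_0^{T_r}dt\int f(z)\nu(z-Y_t)dz .
\end{equation}
Dynkin's formula for the function $\chi(\cdot/r)$ of Lemma \ref{Lpruitt} gives $\PP_v[\tau(r)\le\sigma_\De]\le Cr^{-\a}s_r(v)$ for $|v|\le r/2$. Combining this with (\ref{IW}) and (\ref{nucomp}), we get for $f\ge0$ and $v\in F$
\begin{align}
H_rf(v)&\ge c\,s_r(v)N_r(f)&&(|v|<r),\label{low}\\
H_rf(v)&\le Cs_r(v)\{r^{-\a}\|f\|_{2r}+N_{2r}(f)\}&&(|v|\le r/2).\label{up}
\end{align}

\medskip
\noindent{\it Proof of} (i). Let $d(v)=\dist(v,\De)$. By scaling, $\fw(v)\ge c(d(v)\wedge1)^\a$. Suppose $v\in F$ is small and $d(v)\ge\e|v|>0$. Integrating over $|z-v|\le\e|v|/2$ gives $\int_{|z|\le2|v|}\fw(z)\nu(z)dz\ge c\e^{1+\a}$. Since $N_0(\fw)<\infty$, it follows that $\|d\|_r=o(r)$ as $r\downarrow0$.

By (\ref{hitY}), from any point of $F\cap[-r,r]$ the process hits $\De$ within time $C\|d\|_r^\a$ with probability at least $1/2$. The Markov property then gives $\|s_r\|_r\le C\|d\|_r^\a=o(r^\a)$.

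Put $M(r)=r^{-\a}\|\fw\|_r$. By (\ref{dynkin}) and (\ref{up}), applied with radius $2r$,
\[
M(r)\le Cr^{-\a}\|s_{2r}\|_{2r}\{M(4r)+N_0(\fw)+1\}\le\e(r)\{M(4r)+1\},
\]
where $\e(r)\to0$. The function $M$ is bounded on compact subsets of $(0,\infty)$. Iteration shows first that it is bounded near $0$, and then that it tends to $0$.\qed

\medskip
\noindent{\it Proof of} (ii). We first prove a boundary Harnack inequality. Let $u=H_{4r}f$, where $f\ge0$ is bounded and vanishes on $\De$. Then
\begin{equation}\label{bhp}
c\,s_r(v)N_r(u)\le u(v)\le Cs_r(v)N_r(u)\qquad(v\in F,\ |v|\le r/2),
\end{equation}
with constants that depend only on $Y$. By the strong Markov property, $u=H_\rho u$ for $\rho\le4r$. In view of (\ref{low}) and (\ref{up}), it is therefore enough to show that $\|u\|_{2r}\le Cr^\a N_r(u)$.

Let $v\in F$, $|v|\le2r$ and $3r\le\rho\le4r$. By (\ref{IW}), exits to $\{|z|>8r\}$ contribute at most $Cr^\a N_r(u)$ to $H_\rho u(v)$. If $Y$ exits upwards, then $\tau(\rho)$ is the first passage time above $\rho$. The ascending ladder height process is a stable subordinator of index $\lambda=(\a-\ga)/2$, which lies in $(0,1)$ because $b_+>0$. So the position at first passage has the density
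\[
\frac{\sin\pi\lambda}\pi\Big(\frac{\rho-v}{z-\rho}\Big)^\lambda\frac1{z-v}\le Cr^{\lambda-1}(z-\rho)^{-\lambda}\qquad(z>\rho)
\]
\cite[Sections III.3 and VIII.1]{Bt}. The average of this bound over $\rho\in[3r,4r]$ is at most $C/r$. Hence upward exits into $[\rho,8r]$ contribute, on average, at most $Cr^{-1}\int_{3r}^{8r}u(z)dz\le Cr^\a N_r(u)$. Downward exits are treated in the same way if $b_->0$, and contribute nothing if $b_-=0$. This proves (\ref{bhp}).

Since $N_0(\fw)=\infty$, the set $F\cap D$ accumulates at $0$. Let $\underline\ell\le\bar\ell$ be the lower and upper limits of the bounded function $h/\fw$ along this set. Given $\e>0$, choose $\de>0$ such that
\[
f_1=h-(\underline\ell-\e)\fw\quad\mbox{and}\quad f_2=(\bar\ell+\e)\fw-h
\]
are non-negative on $B=F\cap[-\de,\de]$. For $r\le\de/8$ put $u_i=H_{4r}(f_i\1_B)$. By (\ref{dynkin}) and (\ref{IW}), $|f_i-u_i|\le C's_{4r}$ on $F\cap(-4r,4r)$, where $C'$ does not depend on $r$. On the same set, (\ref{dynkin}) and (\ref{low}) give $\fw\ge H_{4r}\fw\ge c\,s_{4r}N_{4r}(\fw)$. Since $N_{4r}(\fw)\to\infty$, we can fix $r$ so small that $|f_i-u_i|\le\e\fw$ there.

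Choose $i\in\{1,2\}$ for which $N_r(u_i)$ is the larger. By (\ref{bhp}), $u_i\ge c_0(u_1+u_2)$ on $F\cap[-r/2,r/2]$, where $c_0>0$ depends only on $Y$. On this set, therefore,
\[
f_i\ge c_0(f_1+f_2-2\e\fw)-\e\fw=\{c_0(\bar\ell-\underline\ell)-\e\}\fw .
\]
The lower limit of $f_i/\fw$ at $0$ equals $\e$. Hence $c_0(\bar\ell-\underline\ell)\le2\e$ for every $\e>0$, and $\bar\ell=\underline\ell$.\qed

\medskip
\noindent{\it Proof of} (iii). Choose $r_0$ so small that $(-r_0,0)\subset D$ and $g_\fw\ge1/2$ on this interval. Let $f$ be either $\fw$ or $h+2\|g\|_\infty\fw$. In both cases the corresponding integrand in (\ref{dynkin}) is non-negative on $(-r_0,0)$.

Let $0<r'<r<r_0$. Since $Y$ has no negative jumps, the process started at $-r'$ leaves $(-r,0)$ at the point $-r$ with probability $(r'/r)^{\a-1}$ \cite[Theorem VII.8]{Bt}. So (\ref{dynkin}) gives $f(-r')\ge(r'/r)^{\a-1}f(-r)$. Thus $f(-r)/r^{\a-1}$ is non-decreasing as $r\downarrow0$. It is bounded, since integrating (\ref{hitY}) over $0<t<1$ gives $\fw(v)\le C|v|^{\a-1}$. Its limit is positive when $f=\fw$. Hence $h(-r)/\fw(-r)$ converges.\qed

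\end{document}
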